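# Three triplets: projecting QCD out of the search for RPV stops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study pair-produced stops that decay to two quarks through a baryon-number-violating coupling. The decay vertex joins three color triplets, whereas every QCD splitting involves a gluon. We turn this difference into event weights that can follow any selection on jet momenta and flavor tags. For boosted stops, at leading logarithmic accuracy, the significance grows exponentially with the mean number of resolved emissions, whatever the flavor composition of the background. We determine the optimal exponent. It is also reached by signed weights under which the expected multijet spectrum vanishes at every mass. Against the $b\bar bjj$ background, for symmetric decays of 200–800 GeV stops, the significance rises by a factor 2.8–5.6, or 1.8–4.6 with the background projected out. The results are analytic, and we set no new mass limit.

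## I. Introduction

Naturalness favors a light stop. If R-parity is violated (RPV), the stop can decay promptly to two jets and leave no missing energy. The process

$$pp\to\tilde t\tilde t^*\to(\bar b\bar s)(bs) \tag{1}$$

must then be found as a bump on a large multijet background.

Franceschini and Torre [1] showed that $b$-tagging and an angular pairing of the jets make this possible for masses of 100 and 200 GeV. Their cuts produce a background peak close to the signal. A tighter angular cut moves that peak away but, by their efficiency table, roughly halves the inclusive $S/\sqrt B$. They left the balance between significance and peak separation open.

Bai, Katz and Tweedie obtained a featureless background by using boosted stops [2]. ATLAS and CMS have since searched in the resolved and boosted regimes [3–6]. The latest search for the process (1) reaches about 0.8 TeV [6]. It selects on jet momenta and $b$-tags and fits empirical functions to the background. The resulting modeling uncertainty changes its limits by up to 50%.

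In this work we show that significance and control of the background can be improved together. Our baseline is any analysis of jet momenta and tags, even one that knows its background exactly. For boosted stops at leading logarithmic (LL) accuracy we obtain three results.

1. An explicit weight multiplies the baseline significance by $e^\gamma$, up to a power-law prefactor, for every background composition. Here $\gamma$ scales linearly with the mean emission counts. No tagger has a larger exponent.
2. A signed weight has the same exponent and zero mean on every QCD splitting. The background shape, including any trigger turn-on, drops out.
3. With one conventional jet shape per leg of the vertex, the composition-independent gain is below 2.24 at all energies.

Several ingredients are known. The Poisson law for emission counts, and its advantage over jet shapes, are due to Frye, Larkoski, Thaler and Zhou [7]; see also Refs. [8,9]. Our one-leg gain follows directly from their work. Radiation from baryon-number-violating vertices was studied in Ref. [10], and color flow was used for RPV gluinos in Ref. [11]. Quark/gluon tagging has been proposed for other resonance searches, for example in Ref. [12]. Signed weights that cancel a background are familiar from sPlot [13]. To our knowledge, the simultaneous cancellation of all QCD splittings, the optimal exponent for an unknown mixture of them, and the compatibility of the two are new.

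Section II derives the radiation patterns of signal and background. Section III constructs the weights, proves the three results, and gives a weaker bound for resolved jets. Section IV concludes.

## II. R-parity breaking and color flow

A *candidate* is a pair of jets or subjets, called prongs, with opening angle $\theta_{12}$. Its three *legs* are the parent (0) and the prongs (1 and 2). By the boosted limit we mean $\theta_{12}\ll1$ for two central, back-to-back candidates, with no prong soft.

The operator $\lambda''UDD$ contracts its colors with $\epsilon^{abc}$, so all three legs of the stop decay have Casimir $C_F$. Color conservation, $\mathbf T_0=\mathbf T_1+\mathbf T_2$, gives

$$\mathbf T_1\cdot\mathbf T_2=-\tfrac12C_F,\qquad \mathbf T_0\cdot\mathbf T_1=\mathbf T_0\cdot\mathbf T_2=\tfrac12C_F .$$

Consider a soft gluon of energy $\omega$ at the two-dimensional angular position $\mathbf x$. The eikonal currents are

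$$\mathbf j_{1,2}=\frac{\mathbf x-\mathbf x_{1,2}}{|\mathbf x-\mathbf x_{1,2}|^2},\qquad \mathbf j_0=\frac{\mathbf x-\mathbf x_0}{|\mathbf x-\mathbf x_0|^2+m_{\tilde t}^2/E_{\tilde t}^2}.$$

For $\omega$ far above the stop width, radiation in production and in decay does not interfere. We therefore add $C_F\mathbf j_0^2$ to $(\mathbf T_1\mathbf j_1+\mathbf T_2\mathbf j_2-\mathbf T_0\mathbf j_0)^2$ and find

$$dN=\frac{\alpha_sC_F}{\pi^2}\frac{d\omega}{\omega}\,d^2x\,\Big[\mathbf j_0^2+\tfrac12\sum_{a<b}(\mathbf j_a-\mathbf j_b)^2\Big]. \tag{2}$$

At a distance $\theta\ll\theta_{12}$ from either prong, the bracket tends to $1/\theta^2$. At $\theta\gg\theta_{12}$ the differences are of order $\theta_{12}/\theta^2$, and the first term again gives $1/\theta^2$. Each of the three legs thus radiates like a quark.

Now consider the background. A tree amplitude has a pole in the mass of a candidate only if its prongs can merge into one parton. The rate is then proportional to $d\theta_{12}/\theta_{12}$, and otherwise to $\theta_{12}\,d\theta_{12}$. At leading power, each candidate is therefore a QCD splitting. Events in which neither candidate is a splitting are suppressed by four powers of the opening angles.

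By color coherence, each leg of a splitting radiates with its own Casimir. Quark number conservation requires an even number of quark legs. Hence **every QCD splitting has one or three gluon legs, while the stop vertex has none.**

Let $X$ denote the prong momenta and flavor tags. On each leg we choose a counting region, fixed by $X$. For the prongs it lies at $\theta<\theta_{12}/2$, outside any dead cone. For the parent it lies between $\theta_{12}$ and a radius $R\lesssim1$. Candidate masses are computed from the prongs alone. We use two properties of LL radiation [7,8].

**(A)** Given $X$ and the leg flavors, the radiation in different regions is independent. Its law in each region depends only on whether that leg is a quark or a gluon.

**(B)** The primary emissions in a region form a Poisson process of intensity $\frac{2C\alpha_s(k_t)}{\pi}\frac{d\theta}{\theta}\frac{dz}{z}$, with $C=C_F$ or $C_A$.

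The count $n_i$ on leg $i$ then has mean $\nu_i$ for a quark and $r\nu_i$ for a gluon, where $r=C_A/C_F=9/4$. The two intensities are proportional, so the gluon-to-quark likelihood ratio for the entire emission pattern is

$$\ell_i=r^{n_i}e^{-(r-1)\nu_i}. \tag{3}$$

Properties (A) and (B) are the approximations of this paper. The bounds below follow from them exactly.

## III. Search strategy

### A. Tags and figure of merit

We choose a set $K$ of $k$ legs such that every splitting allowed by the tags has a gluon in $K$. Two cases matter.

* Each candidate contains one true $b$ jet and one light jet, as in the $b\bar bjj$ background of Ref. [1] with the $b$ jets assigned to different candidates. The only splitting is $b\to bg$, so $K$ is the light prong and $k=1$.
* There are mistags, or no tags. Then $K=\{0,1,2\}$ covers all splittings. We assume that tagging does not bias the counts.

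We write $\langle\cdot\rangle_S$ for the average at fixed $X$ when the gluon legs in $K$ form the set $S$. The stop has $S=\emptyset$, and every background splitting has $S\neq\emptyset$.

A baseline analysis assigns each event a weight $\phi(X)$, which may encode triggers, pairing, cuts or a neural network. For signal and background densities $s$ and $b$, its significance in units of the background standard deviation is

$$Z_0=\frac{\int\phi\, s}{\big(\int\phi^2\, b\big)^{1/2}} .$$

We multiply $\phi$ by $W=w^{(1)}w^{(2)}$, with one factor per candidate. Each factor is normalized to $\langle w\rangle_\emptyset=1$, so the expected signal is unchanged. Define

$$G(w)=\Big[\max_{S\ne\emptyset}\langle w^2\rangle_S\Big]^{-1}. \tag{4}$$

By (A), $\langle W^2\rangle\le G^{-2}$ for any pair of splittings. The background variance is $\int\phi^2b\,\langle W^2\rangle$, and therefore

$$Z\ge G\,Z_0, \tag{5}$$

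with $G$ taken at its smallest value over the selected candidates. This is equivalent to multiplying the luminosity by at least $G^2$. It holds however the flavor fractions vary with $X$ or are correlated between the candidates. As usual, reading $Z$ as a Gaussian significance requires a large effective number of events.

### B. Analysis

#### 1. The optimal exponent

We weight each candidate according to its most gluon-like leg:

$$\boxed{\;w_*=\frac{1}{G_0\,\max_{i\in K}\ell_i},\qquad G_0=\Big\langle\frac1{\max_{i\in K}\ell_i}\Big\rangle_\emptyset\;} \tag{6}$$

For equal $\nu_i$ this is proportional to $(4/9)^{\max_i n_i}$.

*The weight achieves $G\ge G_0$.* If leg $i$ is the only gluon, then

$$\langle w_*^2\rangle_{\{i\}}=\frac1{G_0^2}\Big\langle\frac{\ell_i}{(\max_j\ell_j)^2}\Big\rangle_\emptyset\le\frac1{G_0}.$$

Turning a further leg into a gluon adds an independent Poisson variable to its count. Since $w_*$ is non-increasing in every count, the inequality holds for all $S\ne\emptyset$.

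*No tagger does much better.* Fix $X$, and for simplicity give both candidates the same $\nu_i$. Suppose each of the $k^2$ pairs of one-gluon splittings makes up at least a fraction $f^2$ of the background. The background-to-signal likelihood ratio $\mathcal L$ of the radiation then obeys

$$\mathcal L\ge f^2\,\max_i\ell_i^{(1)}\,\max_j\ell_j^{(2)}.$$

Let $W$ be any function of the emissions in the counting regions, with unit mean on the signal. The Cauchy–Schwarz inequality gives

$$1\le\langle W^2\mathcal L\rangle_\emptyset\,\langle\mathcal L^{-1}\rangle_\emptyset\le\langle W^2\rangle_{\rm bkg}\,\frac{G_0^2}{f^2}.$$

The gain is thus at most $G_0/f$, even for a classifier trained on the true composition. Taking equal fractions shows that no composition-independent guarantee exceeds $kG_0$.

*The size of $G_0$.* Define

$$h(p)=(r-1)p+r^{-p}-1,\qquad \gamma=\min_{p_i\ge0,\ \sum p_i=1}\ \sum_{i\in K}\nu_i\,h(p_i). \tag{7}$$

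We claim that

$$\frac{e^\gamma}{r}\prod_{i\in K}\frac{3}{4(1+4\sqrt{\nu_i})}\ \le\ G_0\ \le\ e^\gamma . \tag{8}$$

The Poisson generating function gives $\langle\ell_i^{-p}\rangle_\emptyset=e^{\nu_ih(p)}$. The upper bound follows from $\max_i\ell_i\ge\prod_i\ell_i^{p_i}$.

For the lower bound, take the minimizing $p_i$ and reweight the signal distribution by $e^{-\gamma}\prod_i\ell_i^{-p_i}$. The counts become independent Poisson variables with means $\mu_i=\nu_ir^{-p_i}$. Denoting their average by a prime,

$$G_0=e^\gamma\,\Big\langle\frac{\prod_i\ell_i^{p_i}}{\max_i\ell_i}\Big\rangle'. \tag{9}$$

At the minimum in Eq. (7) there is a Lagrange multiplier $c$ with $\nu_ih'(p_i)\ge c$, and equality holds whenever $p_i>0$. Moreover, Eq. (3) evaluated at $n_i=\mu_i$ gives $\ln\ell_i=-\nu_ih'(p_i)$.

Keep only the term $n_i=\lfloor\mu_i\rfloor$ in Eq. (9). There every $\ell_i$ is at most $e^{-c}$, and those with $p_i>0$ are at least $e^{-c}/r$. The ratio in Eq. (9) is therefore at least $1/r$.

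Finally, $\lfloor\mu_i\rfloor$ is the most probable count. By Chebyshev's inequality, probability at least $3/4$ lies within $2\sqrt{\mu_i}$ of the mean, on at most $1+4\sqrt{\mu_i}$ integers. The most probable count thus has probability at least $3/[4(1+4\sqrt{\mu_i})]$. Since $\mu_i\le\nu_i$, Eq. (8) follows.

For equal $\nu_i=\nu$, convexity of $h$ gives $p_i=1/k$, so

$$\frac\gamma\nu=\frac54-k\Big[1-\Big(\frac49\Big)^{1/k}\Big]=\begin{cases}25/36,&k=1,\\[2pt] 0.539\ldots,&k=3.\end{cases} \tag{10}$$

For $k=1$, $G_0=e^\gamma$ exactly.

#### 2. Removing the background

On each leg in $K$, apply any quark tag with efficiencies $\epsilon_{q,i}>\epsilon_{g,i}$. Set

$$d_i=\epsilon_{q,i}-\epsilon_{g,i},\qquad a_i=\frac{\mathbb 1_{\rm pass}-\epsilon_{g,i}}{d_i}. \tag{11}$$

The mean of $a_i$ is one on a quark leg and zero on a gluon leg. By (A), the product $\prod_{i\in K}a_i$ has mean one for the stop and zero for every QCD splitting. This step does not use (B).

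The cancellation holds at each $X$ separately. It is therefore independent of parton densities, hard matrix elements, flavor fractions and cuts. The expected weighted mass spectrum is the stop peak alone, and its variance can be estimated from the sum of squared weights in data.

We now show that the cancellation can be achieved with the optimal exponent. For $S\subseteq K$ define

$$u_S=\prod_{i\in S}(1-a_i)\prod_{i\in K\setminus S}a_i ,$$

so that $\langle u_S\rangle_{S'}=\delta_{SS'}$. Then set

$$\boxed{\;w_0=w_*-\sum_{S\ne\emptyset}\langle w_*\rangle_S\,u_S\;} \tag{12}$$

This weight has $\langle w_0\rangle_\emptyset=1$, and $\langle w_0\rangle_S=0$ for all $S\neq\emptyset$.

To bound its variance, note that $0\le\langle w_*\rangle_S\le G_0^{-1/2}$ for $S\ne\emptyset$. Also, $|a_i|+|1-a_i|$ equals $(2-\epsilon_{q,i}-\epsilon_{g,i})/d_i$ if the leg passes and $(\epsilon_{q,i}+\epsilon_{g,i})/d_i$ if it fails. Both are at most $2/d_i-1$. Hence

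$$\sum_S|u_S|\le D\equiv\prod_{i\in K}\Big(\frac2{d_i}-1\Big).$$

The triangle inequality gives $\langle w_0^2\rangle_S^{1/2}\le(1+D)\,G_0^{-1/2}$, that is,

$$G(w_0)\ge\frac{G_0}{(1+D)^2}. \tag{13}$$

Choose the tag $n_i<3\nu_i/2$, whose threshold lies between the quark and gluon means. As the $\nu_i$ grow, Chebyshev's inequality gives $d_i\to1$ and so $D\to1$. Removing the background costs a bounded factor and leaves the exponent $\gamma$ intact.

For $k=1$ there is a sharper choice, $w=(\ell^{-1}-1)/(G_0-1)$. On a gluon leg $\langle\ell^{-1}\rangle=1$ and $\langle\ell^{-2}\rangle=G_0$. This weight therefore has zero background mean, and

$$G=e^{25\nu/36}-1. \tag{14}$$

Because $W$ is a product, calibration errors enter at second order. With the weights (11) and $k=1$, an error $\delta$ in $\epsilon_g$ leaves a fraction $(\delta/d)^2$ of the leading-power background.

#### 3. Comparison with jet shapes

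Boosted searches also cut on jet shapes such as $\tau_{21}$ [4]. At LL accuracy an additive shape is fixed by one dominant emission [7].

Allow one such shape on each leg, and let $y_i$ be the probability that a quark leg gives a smaller value than the one observed. Then $y_i$ is uniform for a quark and has density $r\,y_i^{r-1}$ for a gluon. An infrared cutoff only merges small values of $y_i$, which cannot increase the gain.

Apply the Cauchy–Schwarz argument to an equal mixture of the three one-gluon splittings, and then the arithmetic–geometric mean inequality. Any function of the three shapes obeys

$$G\le\int_{[0,1]^3}\frac{3\,d^3y}{r\sum_iy_i^{5/4}}\le\frac1r\Big(\int_0^1y^{-5/12}\,dy\Big)^3=\frac{768}{343}<2.24 . \tag{15}$$

This ceiling is independent of energy, whereas Eq. (8) grows without bound as the counting regions grow.

#### 4. Size of the gain

The prefactors in Eqs. (8) and (13) are too crude at LHC energies, so we use simpler weights for numerical estimates. Let $N$ be the total count on the legs used, and $\bar N$ the sum of their $\nu_i$. For $0<t<1$,

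$$w_t=t^Ne^{\bar N(1-t)},\qquad \ln\langle w_t^2\rangle_S=\bar N(1-t)^2-\tfrac54(1-t^2)\sum_{i\in S}\nu_i . \tag{16}$$

Put $\Delta=\frac54\min_i\nu_i$ and $t=\bar N/(\bar N+\Delta)$. Then

$$G\ge\exp\frac{\Delta^2}{\bar N+\Delta}. \tag{17}$$

Take a prong of momentum $p$, and count emissions with $z<1/2$, $\theta<\theta_{12}/2$ and $k_t>k_0$. At fixed $k_t$, the range of $\ln\theta$ is $\ln(Q/k_t)$, where $Q=p\,\theta_{12}/4$. For a symmetric decay $Q=m_{\tilde t}/4$. With the one-loop coupling $\alpha_s=6\pi/[23\ln(k_t/\Lambda)]$, integrating (B) gives

$$\nu=\frac{16}{23}\Big[L\ln\frac L{L_0}-L+L_0\Big],\qquad L=\ln\frac Q\Lambda,\quad L_0=\ln\frac{k_0}\Lambda . \tag{18}$$

We use $\Lambda=88$ MeV, corresponding to $\alpha_s(m_Z)=0.118$, and $k_0=1$ GeV.

The parent leg has less room. For $k_t$ up to 50 GeV it collects about 0.7 emissions per unit of $\ln(R/\theta_{12})$. With $\nu_i=0.8$ on all three legs, Eq. (17) guarantees only $G\ge1.3$.

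An untagged search can do better without the parent leg, because $g\to q\bar q$ is rare. Let $z$ now be the momentum fraction of a prong and $v=z(1-z)\le1/4$. For a selection independent of the splitting azimuths, the leading-order splitting functions with five flavors give

$$\frac{P_{g\to q\bar q}}{P_{g\to gg}}=\frac{5v(1-2v)}{6(1-v)^2}\le\frac5{27},$$

since the ratio increases on $0<v\le1/4$. At most $5/32$ of gluon splittings therefore yield two quarks.

Use Eq. (16) on the two prongs, with equal $\nu$ and $t=2/3$. Averaging separately over the splittings of a quark and of a gluon parent, Eq. (5) holds for any mixture of parents with

$$G^{-1}=\max\Big\{e^{-17\nu/36},\ \ e^{2\nu/9}\,\frac{5+27e^{-25\nu/18}}{32}\Big\}. \tag{19}$$

**Table I.** LL gain in significance against QCD multijets, for boosted symmetric decays. Gains are rounded down. The equivalent gain in luminosity is the square of each entry.

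| $m_{\tilde t}$ | 200 GeV | 400 GeV | 800 GeV |
|---|---|---|---|
| $\nu$, Eq. (18) | 1.5 | 2.0 | 2.5 |
| $b\bar bjj$, Eq. (6) | 2.8 | 4.0 | 5.6 |
| $b\bar bjj$ projected out, Eq. (14) | 1.8 | 3.0 | 4.6 |
| Untagged, any parent mixture, Eq. (19) | 2.0 | 2.5 | 3.1 |

Since $\nu$ is not large, subleading logarithms and hadronization will shift these numbers. A published tagger offers a cross-check that does not rely on (B). For isolated jets above 500 GeV, ATLAS reports $\epsilon_g\simeq0.07$ at $\epsilon_q=0.5$, with uncertainties of about 20% on the calibration factors [14]. For $k=1$, the weight (11) then cancels the background with

$$G=\frac{(\epsilon_q-\epsilon_g)^2}{\epsilon_g(1-\epsilon_g)}\simeq2.8 ,$$

which lies within the range of the corresponding row of Table I.

#### 5. Resolved jets

The selections of Refs. [1,3,5,6] admit opening angles of order one. The two light jets of a background event may then both be quarks. Top pairs also give such events. They form about a third of the background in the 200 GeV selection of Ref. [1], and less than 10% in Ref. [6].

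Let $F$ be the fraction of the background in the mass window with two such quark jets. The signed weight on the light jets cancels everything else, but this fraction must still be modeled.

Positive weights give a gain for any $F<1$. Take a tag with $\epsilon_q=1/2$ and $\epsilon_g<1/2$. Weight each light jet by $1+\xi$ if it passes and $1-\xi$ if it fails, with $0<\xi<1$. The mean on quarks is one. The mean square is $1+\xi^2$ on quarks and $1+\xi^2-2\xi(1-2\epsilon_g)$ on gluons. The worst case is that all remaining events have exactly one gluon, so (A) gives

$$\frac{Z_0^2}{Z^2}\le(1+\xi^2)\big[1+\xi^2-2\xi(1-2\epsilon_g)(1-F)\big]. \tag{20}$$

The right side is below one for small $\xi$. With $\epsilon_g=0.07$, the equivalent luminosity grows by at least 1.68 if $F\le0.1$ (take $\xi=0.5$), and by at least 1.25 if $F\le0.3$ (take $\xi=0.3$). We have not computed $F$ for the selection of Ref. [6], so these two numbers are conditional.

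## IV. Conclusions

The RPV stop decays through a vertex that has no counterpart among QCD splittings. For boosted stops at LL accuracy, this improves any search based on jet momenta and tags by a factor exponential in the number of resolved emissions. Equation (7) gives the optimal exponent. Equation (12) reaches it while cancelling the expected multijet spectrum point by point. In this regime, the choice between significance and a well-separated background left open in Ref. [1] is no longer necessary.

The improvement is in sensitivity and in independence from the background shape. It is not a new exclusion, and the limit of Ref. [6] stands. That limit comes from resolved jets, where we have only the weaker bound (20). Turning either bound into a mass reach requires the all-quark background fraction and the tag efficiencies on nearby prongs, which must come from simulation or data.
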